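\documentclass[oneside,english]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SEP}{\operatorname{SEP}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Root's barrier, continuous local martingales and obstacle problems without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Root's solution of the Skorokhod embedding problem needs neither the Markov property nor any regularity. Every continuous local martingale has a canonical barrier for every target law in convex order. This barrier solves the embedding problem whenever some barrier does, and always if the quadratic variation diverges. For a time-inhomogeneous strong Markov process it is the free boundary of an obstacle problem, it solves the embedding problem whenever some stopping time does, and it is minimal. For $dX=\sigma(t,X)dB$ with $\sigma$ merely continuous, the obstacle PDE is well posed in the viscosity sense if and only if the SDE has uniqueness in law. This removes the Lipschitz, growth and ellipticity hypotheses from the characterization of Root barriers by Gassiat, Oberhauser and dos Reis.
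\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a real-valued continuous local martingale with $X_0\sim\mu$, and let $\nu$ dominate $\mu$ in convex order. The Skorokhod embedding problem asks for a stopping time $\tau$ such that
\begin{equation}\tag{SEP}\label{sep}
X_\tau\sim\nu\quad\text{and}\quad X^\tau=(X_{t\wedge\tau})_{t\ge0}\text{ is a uniformly integrable martingale};
\end{equation}
see \cite{Ob} for a survey. For Brownian motion, Root \cite{Root} found a solution which is the time at which $(t,X_t)$ enters a barrier, that is, a closed set stable under increasing $t$. Loynes \cite{Loy} settled the uniqueness of the barrier. Rost \cite{Rost} proved that it minimizes residual expectations, and extended the theory to time-homogeneous Markov processes. Dupire \cite{Du} and Cox--Wang \cite{CW} identified the barrier with the contact set of an obstacle problem.

The work closest to ours is that of Gassiat--Oberhauser--dos Reis \cite{GOR}, who treat $dX_t=\sigma(t,X_t)dB_t$. They assume that $\sigma$ is continuous, that it is Lipschitz and of linear growth in $x$ uniformly in $t$, and that it is bounded away from zero, uniformly in $t$, on compact subsets of the region where the potentials of $\mu$ and $\nu$ differ. They show that Root solutions correspond to viscosity solutions of an obstacle PDE, and deduce existence and minimality. Later existence theorems, due to Beiglb\"ock--Cox--Huesmann \cite{BCH}, Cox--Ob\l\'oj--Touzi \cite{COT} and Gassiat--Oberhauser--Zou \cite{GOZ}, reach other state spaces, jumps and several marginals, but concern time-homogeneous Markov processes. For time-dependent $\sigma$ the hypotheses of \cite{GOR} are, as far as we know, still the weakest available; see for instance \cite{BB}. The embeddings of \cite{AEFR} allow a drift, but need smooth coefficients and are not of barrier type. Note that a time change to Brownian motion does not help: it produces a barrier for $(\langle X\rangle_t,X_t)$, not for $(t,X_t)$.

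This article determines what each part of the theory really requires.

\emph{Existence requires no structure.} Every continuous local martingale has a canonical barrier $R$, which solves \eqref{sep} whenever some barrier does (Theorem \ref{thm:exist}). It does so for all $\nu$ if and only if $\langle X\rangle_\infty=\infty$ almost surely. This covers stochastic and path-dependent volatility.

\emph{The free boundary characterization and minimality require only the strong Markov property.} Under it, $R$ is the contact set of an obstacle problem stated in terms of the transition laws. Moreover $R$ solves \eqref{sep} whenever any stopping time does, randomized or not, and it is minimal (Theorem \ref{thm:markov}). The coefficient may be discontinuous, degenerate or unbounded, and there need not be an SDE at all. Without the Markov property these conclusions fail (Example \ref{ex}).

\emph{The viscosity characterization requires exactly uniqueness in law.} For continuous $\sigma$, the largest and the smallest viscosity solution of the obstacle PDE both come from weak solutions of the SDE (Theorem \ref{thm:visc}). Hence the PDE is well posed if and only if the SDE is (Corollary \ref{cor:iff}).

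Several ingredients are classical. Passing from finitely many slits to a limiting barrier is Root's idea, and comparing two barriers through their union is Loynes'. We place the slits forward in time, by a discrete form of Dupire's contact rule, and this uses nothing about the dynamics. The Markov property enters through Hobson's coupling proof that diffusions preserve convexity \cite{Ho}, in the form given by Lowther \cite{Low}. The plan of proving minimality by showing that every embedding is a supersolution comes from \cite{GOR}. We do not treat jumps, drifts or Rost's reversed barriers.

\subsection*{Structure of the article}
Section \ref{sec:super} defines the obstacle problem of a Markov martingale and shows that embeddings give supersolutions. Section \ref{sec:root} constructs the barrier and proves the three main theorems. Section \ref{sec:num} bounds the error of the construction. Section \ref{sec:tools} contains the comparison principle and three lemmas, whose proofs use none of the results of the earlier sections.

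\section{Stopped martingales as supersolutions}\label{sec:super}

\subsection{Notation and assumptions}
We work on a space $(\Omega,\F,(\F_t),\PP)$ with the usual conditions. The filtration may be larger than that of $X$, so randomized stopping times are included. The potential of a probability measure $m$ with a first moment is $u_m(x)=-\int|x-y|\,m(dy)$. It is concave and $1$-Lipschitz, and $u_m''=-2m$.

\begin{assumption}\label{as:1}
$X$ is a continuous local martingale with $X_0\sim\mu$. The probability measures $\mu,\nu$ have first moments, and $u_\nu\le u_\mu$.
\end{assumption}

This is assumed throughout. The two means then agree, so that
\[
\varepsilon_n:=\sup_{|x|\ge n}(u_\mu-u_\nu)(x)\longrightarrow0 .
\]
We put $D=\{u_\nu<u_\mu\}$. A stopping time $\tau$ with values in $[0,\infty]$ is \emph{admissible} if $X^\tau$ is a uniformly integrable martingale; then $X_\tau$ is also defined on $\{\tau=\infty\}$. Equivalently, the variables $X_{\tau\wedge T_k\wedge k}$, $k\ge1$, are uniformly integrable, where $T_k=\inf\{t:|X_t|\ge k\}$. In particular, whether a hitting time is admissible depends only on the law of $X$. We write $\SEP$ for the set of admissible $\tau$ with $X_\tau\sim\nu$.

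For admissible $\tau$, Tanaka's formula gives
\begin{equation}\label{eq:tanaka}
u^\tau(t,x):=-\E|X_{\tau\wedge t}-x|=u_\mu(x)-\E L^x_{\tau\wedge t},\qquad t\in[0,\infty],
\end{equation}
where $L$ is the local time of $X$. The function $u^\tau$ is concave and $1$-Lipschitz in $x$. It is nonincreasing in $t$ and continuous in $t\in[0,\infty]$, uniformly in $x$. Clearly $\tau\in\SEP$ if and only if $u^\tau(\infty,\cdot)=u_\nu$. Standard facts on continuous local martingales are taken from \cite{RY}.

The next assumption is in force only where we say so.

\begin{assumption}\label{as:2}
There is a Borel family $(P^{s,y})_{s\ge0,y\in\R}$ of laws on $C([0,\infty),\R)$ with these properties.
\begin{enumerate}
\item Under $P^{s,y}$ the coordinate process $\omega$ is a local martingale, equal to $y$ on $[0,s]$.
\item For every finite stopping time $\theta$, the conditional law of $X_{\cdot\vee\theta}$ given $\F_\theta$ is $P^{\theta,X_\theta}$. The same holds for $\omega$ under each $P^{s,y}$, for finite stopping times $\theta\ge s$ of its augmented filtration.
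\end{enumerate}
\end{assumption}

It holds for $dX=\sigma(t,X)dB$ whenever $\sigma$ is Borel and locally bounded and the martingale problem is well posed from every $(s,y)$, see \cite[Chapter 6]{SV}. Examples are Borel $\sigma$ bounded away from $0$ and $\infty$ \cite[Exercise 7.3.3]{SV}, and continuous $\sigma$ that are $\frac12$-H\"older in $x$ uniformly in $t$, with arbitrary zeros. It also holds for sticky diffusions in natural scale.

\subsection{The obstacle problem of a Markov martingale}\label{sub:kernel}
Let Assumption \ref{as:2} hold. Fix a rectangle $Q=[s,t]\times[a,b]$ with $0\le s<t<\infty$, and a point $x\in(a,b)$. With $\zeta=\inf\{r\ge0:\omega_r\notin(a,b)\}$, set
\[
h(r,y)=E^{r,y}|\omega_{t\wedge\zeta}-x|,\qquad r\in[s,t],\ y\in\R .
\]
Thus $h(r,y)=|y-x|$ if $r=t$ or $y\notin(a,b)$. If $\theta\le\theta'$ are stopping times with values in $[s,t]$ and $X$ stays in $(a,b)$ during $[\theta,\theta')$, then
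\begin{equation}\label{eq:mart}
\E[h(\theta',X_{\theta'})\mid\F_\theta]=h(\theta,X_\theta).
\end{equation}
Indeed, both sides equal $\E[|X_{t\wedge\zeta'}-x|\mid\F_\theta]$, where $\zeta'=\inf\{r\ge\theta:X_r\notin(a,b)\}$.

By Lemma \ref{lem:convex}, $h$ is convex in $y$ and nonincreasing in $r$. Since $h(s,\cdot)$ agrees with $|\cdot-x|$ off $(a,b)$, the measure $K=K_{Q,x}:=\frac12\partial_{yy}h(s,\cdot)$ is a probability measure on $[a,b]$, and
\begin{equation}\label{eq:K}
h(s,y)=\int|y-z|\,K(dz).
\end{equation}
For Brownian motion, $K$ is the law at time $t-s$ of a Brownian motion started at $x$ and stopped at $\{a,b\}$. In general, $K$ replaces the time-reversed diffusion in the optimal stopping representations of \cite{CW,GOR}.

\begin{defn}\label{def:obs}
Let $v:[0,\infty)\times\R\to\R$ be continuous and nonincreasing in time. It is an \emph{$X$-supersolution} if, for all $Q$ and $x$ as above,
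\begin{equation}\label{eq:super}
v(t,x)\ge\int_{(a,b)}v(s,z)\,K(dz)+\int_{\{a,b\}}v(t,z)\,K(dz).
\end{equation}
It is an \emph{$X$-subsolution in a set $O$} if, for all $Q\subset O$ and all $x$,
\begin{equation}\label{eq:sub}
v(t,x)\le\int_{[a,b]}v(s,z)\,K(dz).
\end{equation}
It \emph{solves the obstacle problem} if $v(0,\cdot)=u_\mu$, $v\ge u_\nu$, and $v$ is an $X$-supersolution and an $X$-subsolution in $\{v>u_\nu\}$.
\end{defn}

\subsection{Every embedding gives a supersolution}

\begin{thm}\label{thm:super}
Under Assumption \ref{as:2}, $u^\tau$ is an $X$-supersolution for every admissible $\tau$.
\end{thm}

\begin{proof}
Fix $Q$, $x$ and $\eta>0$. Put $Z=X^\tau$ and
\[
H(r,y)=h(r,y)-(K(\{a\})+\eta)|y-a|-(K(\{b\})+\eta)|y-b| .
\]
By \eqref{eq:K},
\begin{equation}\label{eq:Hs}
H(s,y)=\int_{(a,b)}|y-z|\,K(dz)-\eta|y-a|-\eta|y-b| .
\end{equation}
It suffices to prove
\begin{equation}\label{eq:H}
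\E H(t,Z_t)\le\E H(s,Z_s),
\end{equation}
because as $\eta\downarrow0$ this becomes \eqref{eq:super} for $v=u^\tau$.

\textbf{Step 1.} The integral in \eqref{eq:Hs} is differentiable in $y$ at $a$ and at $b$, since the measure in it has no atom there. So $H(s,\cdot)$ has a strictly concave corner at both points. Also $H(r,\cdot)\le H(s,\cdot)$, with equality off $(a,b)$. Hence there are $\delta\in(0,\frac{b-a}2)$ and affine functions $\ell_a,\ell_b$ such that, for $c\in\{a,b\}$ and $r\in[s,t]$,
\begin{equation}\label{eq:corner}
H(r,y)\le\ell_c(y)\ \text{ if }|y-c|\le\delta,\qquad H(r,c)=\ell_c(c).
\end{equation}

\textbf{Step 2.} Let $\theta_0=s$. If $Z_{\theta_j}\in\{a,b\}$, let $\theta_{j+1}$ be the first later time at which $|Z-Z_{\theta_j}|=\delta$. Otherwise let it be the first later time at which $Z\in\{a,b\}$. In both cases cap $\theta_{j+1}$ at $t$. We claim that
\[
\E[H(\theta_{j+1},Z_{\theta_{j+1}})\mid\F_{\theta_j}]\le H(\theta_j,Z_{\theta_j}).
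\]
On $\{Z_{\theta_j}\in\{a,b\}\}$ this follows from \eqref{eq:corner} and optional stopping. On $\{Z_{\theta_j}\notin[a,b]\}$ equality holds, since on $(-\infty,a]$ and on $[b,\infty)$ the function $H$ is affine in $y$ and independent of $r$. On $\{Z_{\theta_j}\in(a,b)\}$ we may replace $H$ by $h$, as $H-h$ is affine on $[a,b]$. If $\tau\le\theta_j$, the claim then follows because $h$ is nonincreasing in time. If $\tau>\theta_j$, put $\theta'=\tau\wedge\theta_{j+1}$. The same monotonicity gives $h(\theta_{j+1},Z_{\theta_{j+1}})\le h(\theta',X_{\theta'})$, and \eqref{eq:mart} applies.

By continuity of paths, almost surely $\theta_j=t$ for large $j$. Since $H$ has linear growth and $(Z_{\theta_j})_j$ is uniformly integrable, \eqref{eq:H} follows.
\end{proof}

\section{Root's solution}\label{sec:root}

\subsection{Balanced barriers}
A \emph{barrier} is a closed set $S\subset[0,\infty)\times\R$ such that $(t,x)\in S$ implies $(r,x)\in S$ for $r\ge t$. We write
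\[
f_S(x)=\inf\{t:(t,x)\in S\},\qquad\tau_S=\inf\{t\ge0:(t,X_t)\in S\},\qquad u^S=u^{\tau_S}.
\]
Taking the infimum over $t>0$, as in \cite{GOR}, gives almost surely the same $\tau_S$, because $X$ revisits $X_0$ at arbitrarily small times. If $(t,x)\in S$, then $X^{\tau_S}$ cannot cross $x$ after time $t$. So for admissible $\tau_S$,
\begin{equation}\label{eq:frozen}
u^S(r,x)=u^S(t,x)\qquad\text{for }(t,x)\in S,\ r\in[t,\infty].
\end{equation}

\begin{defn}
A barrier $S$ is \emph{balanced} if $\tau_S$ is admissible, $u^S\ge u_\nu$ everywhere, and $u^S=u_\nu$ on $S$.
\end{defn}

By \eqref{eq:frozen}, every barrier with $\tau_S\in\SEP$ is balanced. The point of the definition is that balanced barriers exist even when \eqref{sep} has no solution.

We write $S_n\to S$ if every point of $S$ is the limit of a sequence $z_n\in S_n$, and every cluster point of such a sequence lies in $S$. Every sequence of closed sets has a convergent subsequence, possibly with empty limit \cite[Theorem 4.18]{RW}. A limit of barriers is a barrier.

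\subsection{Uniqueness and stability of balanced barriers}

\begin{lem}\label{lem:unique}
If $S$ and $S'$ are balanced, then $X^{\tau_S}=X^{\tau_{S'}}$ almost surely.
\end{lem}

\begin{proof}
Write $\tau=\tau_S$, $\tau'=\tau_{S'}$, $\gamma=\tau\wedge\tau'$, and
\[
d=(u^\gamma-u^\tau)(\infty,\cdot),\qquad e=(u^\gamma-u^{\tau'})(\infty,\cdot).
\]
Both functions lie between $0$ and $u_\mu-u_\nu$. Let $A=\{f_{S'}<f_S\}$ and $B=\{f_S<f_{S'}\}$. We have
\[
d''=2\,\PP(X_\tau\in\cdot\,,\ \tau'<\tau)-2\,\PP(X_{\tau'}\in\cdot\,,\ \tau'<\tau).
\]
On $\{\tau'<\tau\}$ the point $(\tau',X_{\tau'})$ lies in $S'\setminus S$, so $X_{\tau'}\in A$. Hence the measure $d''$ is nonnegative on $\R\setminus A$. For $x\in A$ we have $f_{S'}(x)<\infty$, so $u^{\tau'}(\infty,x)=u_\nu(x)\le u^\tau(\infty,x)$. Thus $e\ge d$ on $A$. Symmetrically, $e''\ge0$ on $\R\setminus B$ and $d\ge e$ on $B$.

The function $M=\max(d,e)$ is a difference of convex functions. Lemma \ref{lem:kato} gives $M''\ge d''$ on $\{M=d\}$ and $M''\ge e''$ on $\{M=e\}$. On $\{d\ge e\}\setminus A$ we therefore have $M''\ge d''\ge0$. The complement $\{d<e\}\cup A$ is contained in $\{M=e\}\setminus B$, so there $M''\ge e''\ge0$. Thus $M$ is convex. It tends to $0$ at $\pm\infty$, so $M=0$.

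By \eqref{eq:tanaka} and the occupation times formula, $\E[\langle X\rangle_\tau-\langle X\rangle_\gamma]=\int d(x)\,dx=0$. Hence $X^\tau=X^\gamma$, and likewise $X^{\tau'}=X^\gamma$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $X^n$ be continuous local martingales, each in its own filtration, with $X^n_0\sim\mu$ and $X^n\to X$ locally uniformly almost surely. Let $S_n\to S$ be barriers whose entry times $\tau_n$ are admissible for $X^n$. Put $u_n(t,x)=-\E|X^n_{\tau_n\wedge t}-x|$, and suppose that for some $\delta_n\to0$,
\[
u_n\ge u_\nu-\delta_n\ \text{ everywhere},\qquad u_n\le u_\nu+\delta_n\ \text{ on }S_n .
\]
Then $S$ is balanced for $X$, and $u_n(t,\cdot)\to u^S(t,\cdot)$ uniformly for each $t<\infty$.
\end{lem}

\begin{proof}
Let $Z^n=(X^n)^{\tau_n}$ and $Z=X^{\tau_S}$. Lemma \ref{lem:hit} gives $Z^n_t\to Z_t$ almost surely. From $(|z|-k)^+=\frac12(|z-k|+|z+k|)-k$ we get
\[
\E(|Z^n_t|-k)^+\le\int(|z|-k)^+\nu(dz)+\delta_n .
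\]
So $Z^n_t\to Z_t$ in $L^1$, and $(Z_t)_{t\ge0}$ is uniformly integrable. For bounded continuous $\Phi$ and $s<t$ we may pass to the limit in $\E[(Z^n_t-Z^n_s)\Phi(X^n_{\cdot\wedge s})]=0$. Thus $Z$ is a uniformly integrable martingale in the filtration of $X$. As admissibility of $\tau_S$ depends only on the law of $X$, it is admissible.

The $L^1$ convergence gives $u_n(t,\cdot)\to u^S(t,\cdot)$ uniformly, and so $u^S\ge u_\nu$. Let $(t,x)\in S$, and take $(t_n,x_n)\in S_n$ converging to it. If $r>t$, then $(r,x_n)\in S_n$ for large $n$, whence $u^S(r,x)\le u_\nu(x)$. Now let $r\downarrow t$.
\end{proof}

\subsection{Existence without the Markov property}

\begin{thm}\label{thm:exist}
Under Assumption \ref{as:1} alone there is a largest balanced barrier $R$. With $u:=u^R$, the following hold.
\begin{enumerate}
\item $R=\{(t,x):u(t,x)=u_\nu(x)\}$, and every balanced barrier yields the stopped process $X^{\tau_R}$.
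\item If $\tau_S\in\SEP$ for some barrier $S$, then $S\subset R$ and $\tau_R\in\SEP$.
\item $\tau_R\in\SEP$ provided that
\begin{equation}\label{eq:E}
\PP\big(X\text{ stays in $D$ for all time and converges to a point of }D\big)=0 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1. Finitely many slits.} Fix $n\ge1$. Start from
\[
S^0=[0,\infty)\times\{|x|\ge n\},\qquad\Gamma_0=2^{-n}\mathbb Z\cap(-n,n),\qquad t_0=0.
\]
The entry time of any barrier containing $S^0$ is admissible, since the stopped process stays within $2n$ of $X_0$. Given $S^j,\Gamma_j,t_j$, let $t_{j+1}$ be the first finite $t\ge t_j$ at which $u^{S^j}(t,x)=u_\nu(x)$ for some $x\in\Gamma_j$. If there is no such time, stop. Otherwise choose one such $x$ and put
\[
S^{j+1}=S^j\cup\big([t_{j+1},\infty)\times\{x\}\big),\qquad\Gamma_{j+1}=\Gamma_j\setminus\{x\}.
\]
The procedure ends after finitely many steps, with a barrier $S_n$.

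Adding a slit does not alter the stopped process up to time $t_{j+1}$, and by \eqref{eq:frozen} it keeps the potential at $x$ constant afterwards. Since the potentials start from $u_\mu\ge u_\nu$ and are continuous in time, $u^{S_n}\ge u_\nu$ on $[0,\infty)\times\Gamma_0$, with equality on the slits. For $|x|\ge n$, \eqref{eq:frozen} gives $u^{S_n}(t,x)=u_\mu(x)$. As potentials are $1$-Lipschitz,
\begin{equation}\label{eq:slits}
u^{S_n}\ge u_\nu-2^{-n}\ \text{ everywhere},\qquad u^{S_n}\le u_\nu+\varepsilon_n\ \text{ on }S_n .
\end{equation}
By Lemma \ref{lem:stable} with $X^n=X$, any subsequential limit $S$ of $(S_n)$ is balanced.

\textbf{Step 2. The contact set.} Let $Z=X^{\tau_S}$ and $R=\{u^S=u_\nu\}$. This is a barrier containing $S$. If $(t,x)\in R$, the submartingale $|Z-x|$ has constant expectation on $[t,\infty]$. It is thus a nonnegative martingale there, and stays at $0$ once it gets there. In other words, $Z$ is constant after it meets the slit $[t,\infty)\times\{x\}$.

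Take a dense sequence in $R$, and let $R_k$ be the union of the slits issuing from its first $k$ points. Stopping $Z$ on $R_k$ does not change it, and $R_k\to R$. By Lemma \ref{lem:hit}, stopping $Z$ on $R$ does not change it either. As $S\subset R$, this says that $X^{\tau_R}=Z$. So $R$ is balanced and $u^R=u^S$. By Lemma \ref{lem:unique}, every balanced barrier has this stopped process, and is therefore contained in $R$. This proves (i) and (ii).

\textbf{Step 3. The embedded law.} Let $m$ be the law of $X_{\tau_R}$, let $w=u_m-u_\nu\ge0$, and let $O=\{w>0\}\subset D$. If $\tau_R<\infty$, then $(\tau_R,X_{\tau_R})\in R$ and so $X_{\tau_R}\notin O$. If $\tau_R=\infty$, then $X$ converges, and it never leaves $D$ because $[0,\infty)\times(\R\setminus D)\subset R$. So \eqref{eq:E} gives $m(O)=0$, and $w''=2\nu\ge0$ on $O$. On each component of $O$ the function $w$ is therefore convex, and it tends to $0$ at both ends. Hence $O$ is empty and $m=\nu$.
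\end{proof}

\begin{rem}
A continuous local martingale converges almost exactly on $\{\langle X\rangle_\infty<\infty\}$. So the ellipticity hypothesis of \cite{GOR} implies \eqref{eq:E}, and their existence theorem is a special case of (iii).
\end{rem}

For $n\ge1$, let $\nu^n$ be the law of a Brownian motion started from $\mu$ and stopped when it is first outside $(-n,n)$. Its potential is affine on $[-n,n]$ and equals $u_\mu$ off $(-n,n)$.

\begin{cor}\label{cor:all}
For a continuous local martingale $X$ with integrable $X_0\sim\mu$, the following are equivalent:
\begin{enumerate}
\item $\langle X\rangle_\infty=\infty$ almost surely;
\item for every $\nu$ with $u_\nu\le u_\mu$, some barrier solves \eqref{sep};
\item for every such $\nu$, some stopping time solves \eqref{sep}.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (i) implies \eqref{eq:E}, hence (ii), hence (iii). If (i) fails, then for some $n$, with positive probability, the path and its limit lie in $(-n,n)$. Then $\nu^n$, which gives no mass to $(-n,n)$, cannot be embedded.
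\end{proof}

Since no structure is required of $X$, the theorem can be applied to time-changed and to delayed processes. Part (i) below gives, for existence in dimension one, the extension to general functionals anticipated in \cite{GOZ}. Part (ii) extends the existence statement of \cite{COT} beyond diffusions.

\begin{cor}
Suppose that $\langle X\rangle_\infty=\infty$ almost surely.
\begin{enumerate}
\item Let $A$ be any continuous, strictly increasing, adapted process with $A_0=0$ and $A_\infty=\infty$. There is a barrier $R$ such that $\inf\{t:(A_t,X_t)\in R\}\in\SEP$.
\item Let $\mu,\nu_1,\dots,\nu_k$ increase in convex order. There are barriers $R_1,\dots,R_k$ such that the times $\tau_0=0$, $\tau_j=\inf\{t\ge\tau_{j-1}:(t,X_t)\in R_j\}$ are admissible and $X_{\tau_j}\sim\nu_j$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Corollary \ref{cor:all} to $X\circ A^{-1}$. For (ii), note that admissible times are finite here. Apply Corollary \ref{cor:all} inductively to $\tilde X_t=X_{t\vee\tau_{j-1}}$ in the filtration $(\F_{t\vee\tau_{j-1}})$, with target $\nu_j$. If $\tilde\tau$ is the entry time of the resulting barrier $R_j$, then $\tau_j=\tilde\tau\vee\tau_{j-1}$ and $X^{\tau_j}=X^{\tau_{j-1}}+\tilde X^{\tilde\tau}-\tilde X_0$. So $X_{\tau_j}=\tilde X_{\tilde\tau}\sim\nu_j$, and the local martingale $X^{\tau_j}$ is of class (D).
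\end{proof}

\subsection{The barrier as a free boundary and as a minimizer}

\begin{lem}\label{lem:sub}
Under Assumption \ref{as:2}, if $S$ is a barrier and $\tau_S$ is admissible, then $u^S$ is an $X$-subsolution in the complement of $S$.
\end{lem}

\begin{proof}
Let $Q\cap S=\emptyset$, $Z=X^{\tau_S}$ and $\theta=t\wedge\inf\{r\ge s:Z_r\notin(a,b)\}$. If $\tau_S\le s$, then $(s,Z_s)\in S$, so $Z_s\notin[a,b]$. Hence on $\{Z_s\in(a,b)\}$ we have $\tau_S>s$, and $Z=X$ on $[s,\theta]$. On the complementary event, $\theta=s$ and $h(s,Z_s)=|Z_s-x|$. By Jensen's inequality, \eqref{eq:mart} and \eqref{eq:K},
\[
\E|Z_t-x|\ge\E|Z_\theta-x|=\E h(s,Z_s)=\int\E|Z_s-z|\,K(dz).
\]
This is \eqref{eq:sub}.
\end{proof}

\begin{thm}\label{thm:markov}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and let $R$ and $u$ be as in Theorem \ref{thm:exist}.
\begin{enumerate}
\item $u$ is the unique solution of the obstacle problem of Definition \ref{def:obs}, and $R$ is its contact set.
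\item $u\le u^\tau$ for every admissible $\tau$ with $u^\tau\ge u_\nu$, in particular for every $\tau\in\SEP$.
\item For each $t_*\in[0,\infty]$ the following are equivalent:
\[
\text{\rm(a) some $\tau\in\SEP$ has $\tau\le t_*$;}\qquad\text{\rm(b) $\tau_R\in\SEP$ and $\tau_R\le t_*$;}\qquad\text{\rm(c) $u(t_*,\cdot)=u_\nu$.}
\]
\item If $\SEP\neq\emptyset$, then $\tau_R$ minimizes $\E\int_0^\tau g(t,X_t)\,d\langle X\rangle_t$ over $\tau\in\SEP$, for every Borel $g\ge0$ that is nondecreasing in $t$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:super} and Lemma \ref{lem:sub}, $u$ solves the obstacle problem. The comparison principle, Theorem \ref{thm:comp}, gives uniqueness, and together with Theorem \ref{thm:super} it gives (ii).

In (iii), (a) implies $u_\nu\le u(t_*,\cdot)\le u^\tau(t_*,\cdot)=u_\nu$, which is (c). If (c) holds, then $u(\infty,\cdot)=u_\nu$, so $\tau_R\in\SEP$. If moreover $t_*<\infty$, then $\{t_*\}\times\R\subset R$, so $\tau_R\le t_*$. Thus (c) implies (b), which trivially implies (a).

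For (iv), let $t(\lambda,x)=\inf\{t:g(t,x)>\lambda\}\in[0,\infty]$. For $\tau\in\SEP$, the occupation times formula, Tonelli's theorem and \eqref{eq:tanaka} give
\[
\E\int_0^\tau g(t,X_t)\,d\langle X\rangle_t=\int_\R\int_0^\infty\big(u^\tau(t(\lambda,x),x)-u_\nu(x)\big)\,d\lambda\,dx .
\]
Now use (ii) and (iii).
\end{proof}

The choice $g(r,x)=1_{\{r\ge t\}}$ gives the minimal residual expectation of \cite[Theorem 3]{GOR}, here without second moments. It is natural to ask whether (ii) and (iii) hold, like Theorem \ref{thm:exist}, for all continuous local martingales. They do not.

\begin{example}\label{ex}
Let $B$ be a Brownian motion from $0$ and $\xi$ an independent fair coin. On $\{\xi=0\}$ let $X=B$. On $\{\xi=1\}$ let $X$ be $2B$ stopped when it hits $\{-1,1\}$. The quadratic variation reveals $\xi$ at once, so $\xi$ is measurable at time $0$ in the augmented filtration of $X$. Let $\nu=\frac12\delta_0+\frac14(\delta_{-2}+\delta_2)$. We solve \eqref{sep} by stopping at time $0$ if $\xi=1$, and on leaving $(-2,2)$ if $\xi=0$.

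No barrier solves it. Indeed $f_R(0)>0$, as $u(0,0)=0>u_\nu(0)$. For $t<f_R(0)$, the function $u(t,\cdot)-u_\nu$ is nonnegative, positive at $0$, and concave on $[-2,0]$ and on $[0,2]$. So $R$ does not meet $[0,f_R(0))\times(-2,2)$. With positive probability, $\xi=1$ and $X$ is absorbed at $\pm1$ before time $f_R(0)$. Hence $\tau_R\notin\SEP$, and Theorem \ref{thm:exist}(ii) excludes every other barrier.
\end{example}

\subsection{Viscosity solutions for continuous coefficients}
Let $\sigma:[0,\infty)\times\R\to\R$ be continuous, with no further condition. We compare the SDE
\begin{equation}\label{eq:sde}
dX_t=\sigma(t,X_t)\,dB_t,\qquad X_0\sim\mu,
\end{equation}
with the obstacle PDE of \cite{GOR},
\begin{equation}\label{eq:pde}
\min\Big(u-u_\nu,\ \partial_tu-\frac{\sigma^2}2\partial_{xx}u\Big)=0\ \text{ on }(0,\infty)\times\R,\qquad u(0,\cdot)=u_\mu .
\end{equation}
Viscosity solutions are meant as in \cite{CIL}. Thus a supersolution is a lower semicontinuous $v\ge u_\nu$ with $v(0,\cdot)\ge u_\mu$ and $\partial_tv\ge\frac12\sigma^2\partial_{xx}v$ in the viscosity sense. A subsolution is an upper semicontinuous $w$ with $w(0,\cdot)\le u_\mu$ that satisfies the reverse inequality wherever $w>u_\nu$. As $\sigma$ may grow arbitrarily, we need a condition at infinity, and we use $w\le u_\mu$. It is automatic for solutions that are nonincreasing in time, which is the class in \cite[Theorem 2]{GOR}.

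For a weak solution $X$ of \eqref{eq:sde}, Markov or not, let $u_X$ denote the function $u$ of Theorem \ref{thm:exist}.

\begin{thm}\label{thm:visc}
Let $\sigma$ be continuous and $u_\nu\le u_\mu$.
\begin{enumerate}
\item For every weak solution $X$, the function $u_X$ is a viscosity solution of \eqref{eq:pde}. If $\tau$ is admissible and $u^\tau\ge u_\nu$, then $u^\tau$ is a viscosity supersolution.
\item There are weak solutions $X^+$ and $X^-$ such that $u_{X^+}\le v$ for every viscosity supersolution $v$, and $w\le u_{X^-}$ for every viscosity subsolution $w\le u_\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1. Mollification.} Let $X$ be a weak solution, $\tau$ admissible and $Z=X^\tau$. Let $\varphi$ be a smooth probability density supported in $(0,\delta)\times(-\delta,\delta)$. Put $V=V(t,x)=[t,t+\delta]\times[x-\delta,x+\delta]$ and
\[
\bar u(t,x)=\iint u^\tau(r,y)\,\varphi(r-t,y-x)\,dr\,dy .
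\]
From $u_m''=-2m$, and from \eqref{eq:tanaka} with the occupation times formula, we obtain
\[
\tfrac12\partial_{xx}\bar u=-\E\int_0^\infty\varphi(r-t,Z_r-x)\,dr,\qquad
\partial_t\bar u=-\E\int_0^\tau\sigma^2(r,Z_r)\,\varphi(r-t,Z_r-x)\,dr .
\]
Therefore
\begin{equation}\label{eq:m1}
\partial_{xx}\bar u\le0,\qquad\partial_t\bar u\ge\tfrac12\big(\max\nolimits_V\sigma^2\big)\,\partial_{xx}\bar u .
\end{equation}
If $\tau=\tau_R$, then $(r,Z_r)\in R$ for all $r\ge\tau$. So in this case also
\begin{equation}\label{eq:m2}
\partial_t\bar u\le\tfrac12\big(\min\nolimits_V\sigma^2\big)\,\partial_{xx}\bar u\qquad\text{wherever }V\cap R=\emptyset .
\end{equation}
As $\delta\to0$, we have $\bar u\to u^\tau$ uniformly, and both coefficients tend to $\sigma^2$ locally uniformly. Since $R=\{u_X=u_\nu\}$, the stability of viscosity solutions under locally uniform limits \cite[Section 6]{CIL} gives (i).

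\textbf{Step 2. A faster and a slower diffusion.} Let $C_n$ be the maximum of $|\sigma|$ on $[0,n+1]\times[-n-1,n+1]$, and set
\[
\sigma_n^\pm=\big((|\sigma|\wedge C_n)\pm\tfrac1n\big)^+ .
\]
These coefficients are bounded and continuous, so the corresponding equations have weak solutions $X^{n,\pm}$ with initial law $\mu$ \cite[Section 6.1]{SV}. Let $u_n^\pm$ and $R_n^\pm$ be the functions and barriers given by Theorem \ref{thm:exist}. For $v$ and $w$ as in (ii), we claim that
\begin{equation}\label{eq:sandwich}
w\le u_n^-+\varepsilon_n,\qquad u_n^+\le v+\varepsilon_n\qquad\text{on }\Pi=[0,n)\times[-n,n].
\end{equation}

Let $\bar u^\pm$ be the mollifications of $u_n^\pm$. For small $\delta$, uniform continuity gives $\max_V\sigma_n^-\le|\sigma(t,x)|\le\min_V\sigma_n^+$ for $(t,x)\in\Pi$. Apply \eqref{eq:m1} and \eqref{eq:m2} with $\sigma_n^\pm$, and use $\partial_{xx}\bar u^\pm\le0$. On $\Pi$ this yields
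\begin{equation}\label{eq:classical}
\partial_t\bar u^-\ge\frac{\sigma^2}2\partial_{xx}\bar u^-,\qquad\qquad
\partial_t\bar u^+\le\frac{\sigma^2}2\partial_{xx}\bar u^+\ \text{ wherever }V\cap R_n^+=\emptyset .
\end{equation}
Let $\kappa$ be $\delta$ plus the supremum of the oscillations of $u_n^\pm$ over all boxes $V$. Then $\kappa\to0$ as $\delta\to0$, and $|\bar u^\pm-u_n^\pm|\le\kappa$. Moreover $\bar u^+\le u_\nu+\kappa$ wherever $V$ meets $R_n^+$.

Fix $\eta>0$. The function $w-\bar u^--\eta/(n-t)$ attains its maximum over $\Pi$. Suppose that this maximum exceeds $\varepsilon_n+\kappa$. It is not attained at $t=0$, where $w\le u_\mu\le\bar u^-+\kappa$. It is not attained at $|x|=n$, where $w\le u_\nu+\varepsilon_n\le\bar u^-+\kappa+\varepsilon_n$. At the maximum point, $w>\bar u^-+\kappa\ge u_\nu$. The subsolution property then gives
\[
\partial_t\bar u^--\frac{\sigma^2}2\partial_{xx}\bar u^-\le-\frac\eta{(n-t)^2}<0,
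\]
contrary to \eqref{eq:classical}.

Likewise, suppose that the maximum of $\bar u^+-v-\eta/(n-t)$ over $\Pi$ exceeds $\varepsilon_n+\kappa$. We have $\bar u^+\le u_\mu+\kappa$, $v\ge u_\nu$ and $v(0,\cdot)\ge u_\mu$. So at the maximum point $t>0$, $|x|<n$ and $V\cap R_n^+=\emptyset$. The supersolution property gives $\partial_t\bar u^+-\frac12\sigma^2\partial_{xx}\bar u^+\ge\eta/(n-t)^2>0$, again contrary to \eqref{eq:classical}. Letting $\eta$ and $\delta$ tend to $0$ proves \eqref{eq:sandwich}.

\textbf{Step 3. The limit.} Fix a sign and $t<\infty$. Write $X^{n,\pm}$ as a time change of a Brownian motion $W$ with $W_0\sim\mu$. Let $C$ bound all $(\sigma_n^\pm)^2$ on $[0,t]\times[-1,1]$. If $X^{n,\pm}$ leaves $(-k,k)$ by time $t$, then $W$ has spent time at most $Ct$ in $[-1,1]$ before leaving $(-k,k)$. The probability of the latter event does not depend on $n$, and by recurrence it tends to $0$ as $k\to\infty$. Since the coefficients are locally bounded uniformly in $n$, the laws of $X^{n,\pm}$ are tight. Since $\sigma_n^\pm\to|\sigma|$ locally uniformly, every limit point solves the martingale problem for $\frac12\sigma^2\partial_{xx}$. It is thus the law of a weak solution $X^\pm$ of \eqref{eq:sde}.

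Pass to a subsequence along which both the laws and the barriers $R_n^\pm$ converge. Skorokhod's representation theorem, Lemma \ref{lem:stable} and Theorem \ref{thm:exist}(i) give $u_n^\pm\to u_{X^\pm}$ pointwise. Now (ii) follows from \eqref{eq:sandwich}.
\end{proof}

\begin{cor}\label{cor:iff}
Let $\sigma$ be continuous.
\begin{enumerate}
\item If \eqref{eq:sde} has uniqueness in law, then $u_X$ is the only viscosity solution of \eqref{eq:pde} bounded above by $u_\mu$, and parts {\rm(ii)--(iv)} of Theorem \ref{thm:markov} hold. In particular, \eqref{sep} is solvable if and only if this solution tends to $u_\nu$ as $t\to\infty$, and then its contact set solves \eqref{sep}.
\item The SDE has uniqueness in law from every starting point $(s,y)$ if and only if, for all $s\ge0$ and all $\mu,\nu$ in convex order, \eqref{eq:pde} with coefficient $\sigma(s+\cdot,\cdot)$ has only one viscosity solution bounded above by $u_\mu$.
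\end{enumerate}
\end{cor}

\begin{proof}
Under uniqueness in law, $u_{X^+}=u_{X^-}=u_X$. Theorem \ref{thm:visc} then gives uniqueness for \eqref{eq:pde} and part (ii) of Theorem \ref{thm:markov}. Parts (iii) and (iv) of that theorem were deduced from (ii) alone. This proves (i). Uniqueness in law from every point gives uniqueness for every initial law, by conditioning, so the ``only if'' part of (ii) follows.

For the converse take $\nu=\nu^n$. For any weak solution $X$ the barrier $[0,\infty)\times\{|x|\ge n\}$ is balanced. Indeed its potential is concave and equals $u_\mu$ off $(-n,n)$, while $u_{\nu^n}$ is affine on $[-n,n]$. So $u_X(t,x)=-\E|X_{t\wedge T_n}-x|$. By Theorem \ref{thm:visc}(i) and uniqueness for \eqref{eq:pde}, the law of $X_{t\wedge T_n}$ is the same for all weak solutions. Letting $n\to\infty$, so is the law of $X_t$. Finally, uniqueness of the one-dimensional marginals from every starting point implies uniqueness in law \cite[Section 6.2]{SV}.
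\end{proof}

\begin{rem}
For uniformly elliptic equations with continuous coefficients, comparison belongs to the $L^p$ theory of \cite{CKS}. Here $\sigma$ may vanish, and then uniqueness can fail. For $\sigma(x)=|x|^{1/4}$ and $\mu=\delta_0$, the SDE has both a constant and a nonconstant solution, so \eqref{eq:pde} has several solutions for suitable $\nu$.
\end{rem}

\section{Approximation: Root barriers via finitely many slits}\label{sec:num}

The construction in Step 1 of the proof of Theorem \ref{thm:exist} runs forward in time and only needs the expectations $\E|X_{t\wedge\tau}-x|$ at grid points. By Lemmas \ref{lem:unique} and \ref{lem:stable}, the whole sequence $u^{S_n}$ converges to $u$. In the Markov case the error has a bound that does not depend on the dynamics.

\begin{prop}
Under Assumptions \ref{as:1} and \ref{as:2}, $\ -2^{-n}\le u^{S_n}-u\le\varepsilon_n$ on $[0,\infty)\times\R$.
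\end{prop}

\begin{proof}
Adding a constant preserves \eqref{eq:super} and \eqref{eq:sub}. By \eqref{eq:slits} and Theorem \ref{thm:super}, $u^{S_n}+2^{-n}$ is an $X$-supersolution above $u_\nu$. By \eqref{eq:slits} and Lemma \ref{lem:sub}, $u^{S_n}-\varepsilon_n$ is an $X$-subsolution where it exceeds $u_\nu$. Compare both with $u$ by Theorem \ref{thm:comp}.
\end{proof}

\section{A comparison principle and three lemmas}\label{sec:tools}

\subsection{Comparison for the obstacle problem}

\begin{thm}\label{thm:comp}
Let Assumption \ref{as:2} hold. Let $w$ be an $X$-subsolution in $\{w>u_\nu\}$ and let $v\ge u_\nu$ be an $X$-supersolution. If $w(0,\cdot)\le u_\mu\le v(0,\cdot)$, then $w\le v$.
\end{thm}

\begin{proof}
Fix $t>0$ and $\varepsilon>0$, and choose $n$ with $\varepsilon_n\le\varepsilon$. Then $w\le u_\mu\le u_\nu+\varepsilon$ for $|x|\ge n$. Choose $0=t_0<\dots<t_N=t$ such that $w(t_k,x)-w(t_{k+1},x)<\varepsilon$ for $|x|\le n$. We show by induction that $w(t_k,\cdot)\le v(t_k,\cdot)+\varepsilon$. This holds for $k=0$; suppose that it holds for $k$.

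If $w(t_k,x)\le u_\nu(x)+\varepsilon$, then $w(t_{k+1},x)\le u_\nu(x)+\varepsilon\le v(t_{k+1},x)+\varepsilon$. Otherwise $x$ lies in a component $(a,b)\subset(-n,n)$ of $\{w(t_k,\cdot)>u_\nu+\varepsilon\}$. The rectangle $[t_k,t_{k+1}]\times[a,b]$ lies in $\{w>u_\nu\}$. For $z\in\{a,b\}$ we have $w(t_k,z)=u_\nu(z)+\varepsilon\le v(t_{k+1},z)+\varepsilon$. Hence, by \eqref{eq:sub} and \eqref{eq:super},
\[
w(t_{k+1},x)\le\int w(t_k,\cdot)\,dK\le\int_{(a,b)}v(t_k,\cdot)\,dK+\int_{\{a,b\}}v(t_{k+1},\cdot)\,dK+\varepsilon\le v(t_{k+1},x)+\varepsilon .\qedhere
\]
\end{proof}

\subsection{A lemma about convexity}
The following argument is due to Hobson \cite{Ho} and Lowther \cite{Low}. We include it because we need it at every starting point.

\begin{lem}\label{lem:convex}
The function $h$ of Section \ref{sub:kernel} is convex in $y$ and nonincreasing in $r$.
\end{lem}

\begin{proof}
Fix $r$ and $y_1<y_2<y_3$. Let $Y^1,Y^2,Y^3$ be independent, with $Y^i$ distributed as $\omega^\zeta$ under $P^{r,y_i}$. They are bounded martingales. Let $M^i_q=h(q,Y^i_q)$ for $q\in[r,t]$. This process is optional in the filtration of the $i$th copy. By the strong Markov property it agrees, at every stopping time of that filtration with values in $[r,t]$, with the right-continuous martingale closed by $|Y^i_t-x|$. By the optional section theorem the two processes are indistinguishable. By independence,
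\[
\Delta=(Y^3-Y^2)M^1+(Y^1-Y^3)M^2+(Y^2-Y^1)M^3
\]
is a bounded right-continuous martingale on $[r,t]$ in the joint filtration. Stop it when two of the $Y^i$ first meet, or at $t$ if they do not. At a meeting time $\Delta=0$. If there is no meeting, then $Y^1_t<Y^2_t<Y^3_t$, and $\Delta_t\ge0$ by convexity of $|\cdot-x|$. Hence $\Delta_r\ge0$, which is the convexity of $h(r,\cdot)$.

For $r<r'\le t$, the strong Markov property and Jensen's inequality now give $h(r,y)=E^{r,y}h(r',\omega_{r'\wedge\zeta})\ge h(r',y)$.
\end{proof}

\subsection{A lemma about entry times}
Entry times need not depend continuously on the barrier, since $X$ may have intervals of constancy. The stopped process does.

\begin{lem}\label{lem:hit}
Let $X$ be a continuous local martingale and $S$ a barrier. Almost surely the following holds. If continuous paths $x_n$ converge to $X$ locally uniformly, $S_n\to S$ are barriers, and $\tau_n=\inf\{r:(r,x_n(r))\in S_n\}$, then $x_n(\tau_n\wedge t)\to X_{\tau_S\wedge t}$ for all $t<\infty$.
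\end{lem}

\begin{proof}
Let $\theta=\inf\{r>\tau_S:X_r\ne X_{\tau_S}\}$, with $\theta=\infty$ if $\tau_S=\infty$. Apply the Dambis--Dubins--Schwarz theorem to $X_{\tau_S+\cdot}-X_{\tau_S}$. It shows that, almost surely on $\{\theta<\infty\}$, the path takes values on both sides of $X_\theta$ in every interval $(\theta,\theta+\delta)$. Fix such a path. As $X$ is constant between $\tau_S$ and $\theta$, it suffices to show that
\[
\tau_S\le\liminf\tau_n,\qquad\limsup\tau_n\le\theta .
\]
If $\tau_n\to r<\infty$ along a subsequence, then $(r,X_r)$ is a cluster point of $(\tau_n,x_n(\tau_n))\in S_n$. So $(r,X_r)\in S$ and $\tau_S\le r$.

Now let $\theta<\infty$ and $\delta>0$. Choose $r_1,r_2\in(\theta,\theta+\delta)$ with $X_{r_1}<X_\theta<X_{r_2}$. Since $(\theta,X_\theta)\in S$, there are points $(t_n,y_n)\in S_n$ converging to it. For large $n$ we have $t_n<r_1\wedge r_2$ and $x_n(r_1)<y_n<x_n(r_2)$. So $x_n$ meets the slit $[t_n,\infty)\times\{y_n\}\subset S_n$ between the times $r_1$ and $r_2$, and $\tau_n\le\theta+\delta$.
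\end{proof}

\subsection{A lemma about second derivatives}
This is a one-dimensional form of Kato's inequality, cf.\ \cite{BP}.

\begin{lem}\label{lem:kato}
If $w\ge0$ is a difference of convex functions on $\R$, then the restriction of the measure $w''$ to $\{w=0\}$ is nonnegative.
\end{lem}

\begin{proof}
By the differentiation theorem for Radon measures, for $(w'')^-$-almost every $x$ we have $w''([x-q,x+q])<0$ for all small $q>0$. For such $x$ and small $r>0$,
\[
w(x+r)+w(x-r)-2w(x)=\int_0^rw''([x-q,x+q])\,dq<0 ,
\]
which forces $w(x)>0$.
\end{proof}

\end{document}
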